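\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\DeclareMathOperator{\spec}{sp}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\es}{\varnothing}
\newcommand{\DA}{\mathbb A}
\newcommand{\two}{\mathbf 2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\begin{frontmatter}

\title{Homogeneous hyperspaces of compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the hyperspace $\exp X$ of a compact space $X$ is homogeneous, then $w(X)\leq\om_1$ and $X$ is a Dugundji space. If, in addition, $X$ has a point of countable character or is monotonically normal, then $X$ is metrizable. In particular, the hyperspace of the double arrow is not homogeneous. This answers a question asked by Arhangel'skii in 1987.
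A zero-dimensional compact space has a homogeneous hyperspace exactly when it is finite or homeomorphic to $\two^\om$ or $\two^{\om_1}$. A compact linearly ordered space has a homogeneous hyperspace exactly when it is finite, a Cantor set, or a finite sum of arcs. All results are proved in ZFC.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

A space is \emph{homogeneous} when its group of self-homeomorphisms acts on it transitively. Passing from a compact space $X$ to its hyperspace $\exp X$ of nonempty closed subsets can both create and destroy this property. The hyperspace of an arc, and of any nondegenerate Peano continuum, is the Hilbert cube \cite{SW,CS}, which is homogeneous \cite{Keller}. Sirota \cite{Sirota} showed that $\exp\two^{\om_1}$ is homeomorphic to $\two^{\om_1}$. For $\tau>\om_1$, the space $\exp\two^\tau$ is neither dyadic \cite{Shapiro} nor homogeneous \cite{Shchepin76}.

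Arhangel'skii \cite{Arh87} asked whether the hyperspace of the double arrow $\DA$ is homogeneous; see also the survey \cite{AvM}. This hyperspace is zero-dimensional and first countable, and its countable power is homogeneous (Example \ref{e:power}). The closest earlier results known to us concern its subspaces. Barr\'ia and Mart\'inez-Ranero \cite{BMR} proved that the space of subsets of $\DA$ with at most $m$ points is not homogeneous for $m\geq2$. The same is true of the space of unions of at most $n$ closed intervals \cite{Barria}. These results do not decide the question for $\exp\DA$ itself.

We show that the answer is negative (Corollary \ref{c:arrow}), for a reason that applies to all compact spaces. If $\exp X$ is homogeneous and $X$ has even one point of countable character, then $X$ is metrizable (Theorem \ref{t:fc}). Without any assumption on the character, homogeneity of $\exp X$ implies that $X$ is a Dugundji space of weight at most $\om_1$ (Theorem \ref{t:main}). Thus the bound found by Shchepin for Cantor cubes holds in general. We deduce complete lists of the compact spaces with homogeneous hyperspace among zero-dimensional spaces (Theorem \ref{t:zd}) and among linearly ordered spaces (Theorem \ref{t:lots}).

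Our method resembles that of Lipin and Reznichenko \cite{LR}. They attach to a point a \emph{spectrum}, which records the different ways in which the point can be approached. In a generalized ordered space this spectrum has at most two elements, one for each side. Homogeneity makes all spectra equal, so no subspace can display a richer one, and this bounds the character of compact subspaces by $\om_1$. Tightness carries no information in $\exp\DA$; our spectrum records the different limits of the fibres of a quotient map. At a collapsed jump of $\DA$, the proper limits are again the left and the right one (Example \ref{e:arrow}). The counterpart of the bound of two elements is an indecomposability statement: the spectrum at a one-point set is not a nontrivial product (Corollary \ref{c:single}). At a disconnected set the spectrum is always a product, and homogeneity brings these two facts into conflict.

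Two ideas come from earlier work. The construction of quotients that are compatible with given homeomorphisms is a form of Shchepin's spectral theorem, and the use of two quotients at once to bound the weight goes back to his study of $\exp\two^{\om_2}$ \cite{Shchepin76,Shchepin81}. Avil\'es and Kalenda \cite{AK} used a different structure on the fibres of quotient maps, their fiber orders, to tell compact convex sets from products and to distinguish their points.

Section \ref{sec:defs} fixes the notation. In Section \ref{sec:sp} we define the spectrum of a map and compute it for maps of hyperspaces. Section \ref{sec:single} shows how spectra at one-point sets differ from the others. Section \ref{sec:open} proves that invariant quotient maps are open and answers Arhangel'skii's question. Section \ref{sec:weight} contains the bound on the weight and the two classifications, and Section \ref{sec:qe} collects examples and questions.

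\section{Terminology and definitions}\label{sec:defs}

\subsection{Topological spaces}

Spaces are Hausdorff and maps are continuous. A \emph{compactum} is a nonempty compact space. We write $w(X)$ for the weight of $X$, $C(X)$ for the set of real-valued maps on $X$, and $f_1\triangle f_2$ for the diagonal product of two maps. The Cantor cube $\two^\tau$ carries the product topology. A group action is \emph{minimal} if all its orbits are dense.

A \emph{LOTS} is a linearly ordered set with its order topology. The \emph{double arrow} $\DA$ is the set $([0,1]\times\{0,1\})\setminus\{(0,0),(1,1)\}$ with the lexicographic order topology. It is a first countable nonmetrizable compactum. As in \cite{LR}, a \emph{WOB-point} is a point with a neighbourhood base that is a chain under inclusion.

Dugundji spaces enter only through the following two theorems.
\begin{itemize}
\item[(D1)] The limit of a continuous inverse $\om_1$-sequence of metrizable compacta with open surjective bonding maps is a Dugundji space \cite{Haydon}.
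\item[(D2)] A zero-dimensional Dugundji space of weight $\om_1$ in which every point has character $\om_1$ is homeomorphic to $\two^{\om_1}$ \cite{Shchepin76}.
\end{itemize}

\subsection{Hyperspaces}

For a compactum $X$, the \emph{hyperspace} $\exp X$ is the compactum of all nonempty closed subsets of $X$. It has a base consisting of the sets
\[
\langle U_1,\dots,U_n\rangle=\{A\in\exp X: A\subset U_1\cup\dots\cup U_n,\ A\cap U_i\neq\es\text{ for all }i\},
\]
where the $U_i$ are open in $X$. A map $f:X\to Y$ induces the map $\hat f:\exp X\to\exp Y$, $A\mapsto f(A)$.

We use the following standard facts without comment. Finite sets are dense in $\exp X$, and $w(\exp X)=w(X)$ for infinite $X$. The relations $A\subset B$ and $A\cap B\neq\es$ are closed. The union operations $\exp X\times\exp X\to\exp X$ and $\exp\exp X\to\exp X$ are continuous. The map $(A,B)\mapsto A\times B$ embeds $\exp X\times\exp Y$ in $\exp(X\times Y)$ as a closed set. The functor $\exp$ commutes with inverse limits. A decreasing chain converges to its intersection, so every member of a closed family $\cS\subset\exp X$ contains a minimal member of $\cS$.

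Let $\La,\La_1,\La_2$ be families of nonempty sets with greatest members $Q,Q_1,Q_2$. A bijection $u:Q_1\times Q_2\to Q$ \emph{splits} $\La$ into $\La_1$ and $\La_2$ if
\[
\La=\{u(M\times N):M\in\La_1,\ N\in\La_2\}.
\]
A family is \emph{trivial} if it has exactly one member.

\section{The spectrum of a map}\label{sec:sp}

Let $f:P\to P'$ be a map of compacta. For $a\in P$ write $[a]_f=f^{-1}(f(a))$, and let $\Ga(f)$ be the closure of $\{[a]_f:a\in P\}$ in $\exp P$. The \emph{spectrum} of $f$ at $a$ is the family
\[
\spec(a,f)=\{L\in\Ga(f):L\subset[a]_f\}.
\]
Its greatest member is $[a]_f$.

\begin{proposition}\label{p:basic}
Let $f:P\to P'$ be a map of compacta and $a\in P$.
\begin{enumerate}
\item Every member of $\Ga(f)$ is contained in a fibre of $f$.
\item The spectrum $\spec(a,f)$ is trivial if and only if the map $p\mapsto f^{-1}(p)$ from $f(P)$ to $\exp P$ is continuous at $f(a)$. A surjection $f$ is open if and only if all its spectra are trivial.
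\item If a homeomorphism $g$ of $P$ permutes the fibres of $f$, then $\spec(g(a),f)=\{g(L):L\in\spec(a,f)\}$.
\item If $S$ is dense in $P$, then every member of $\Ga(f)$ contains a member of $\cl{\{[s]_f:s\in S\}}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (1) holds because $\hat f$ is continuous and the one-point sets form a closed subset of $\exp P'$.

It follows that $\spec(a,f)$ is the set of limits of convergent nets $f^{-1}(p_i)$ with $p_i\to f(a)$. Since $\exp P$ is compact, this gives the first assertion of (2). For the second, recall that a surjection of compacta is open exactly when its fibres vary continuously. Item (3) is immediate.

For (4), the sets that contain a member of the compact family $\cl{\{[s]_f:s\in S\}}$ form a closed subset of $\exp P$. It suffices to show that each fibre $[b]_f$ is such a set. Take a net $s_i\to b$ in $S$. Any cluster point of the net $[s_i]_f$ contains $b$, so by (1) it lies in $[b]_f$.
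\end{proof}

For a compactum $X$ and $\cZ\in\exp\exp X$ put
\[
\nabla\cZ=\Bigl\{A\in\exp X: A\subset\bigcup\cZ\text{ and }A\cap Z\neq\es\text{ for all }Z\in\cZ\Bigr\}.
\]
This set is closed in $\exp X$, and $\bigcup\cZ$ is its greatest member.

\begin{proposition}\label{p:nabla}
The map $\nabla:\exp\exp X\to\exp\exp X$ is continuous.
\end{proposition}
\begin{proof}
The set of pairs $(\cZ,A)$ with $A\in\nabla\cZ$ is closed, so $\nabla$ is upper semicontinuous. To check lower semicontinuity, let $A\in\nabla\cZ\cap\langle U_1,\dots,U_n\rangle$. Choose an open $U$ with $A\subset U\subset\cl U\subset U_1\cup\dots\cup U_n$. Consider the families $\cZ'$ such that every member of $\cZ'$ meets $U$ and, for each $i$, some member meets $U\cap U_i$. They form a neighbourhood of $\cZ$. For each of them, the set $\cl U\cap\bigcup\cZ'$ belongs to $\nabla\cZ'\cap\langle U_1,\dots,U_n\rangle$.
\end{proof}

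Let $q:X\to Y$ be a surjection of compacta. For $F\in\exp Y$ write $\Phi(F)=\hat q^{-1}(F)$, and let $\La(F)$ be the spectrum of $\hat q$ at the points of $\Phi(F)$.

\begin{proposition}\label{p:form}
For every $F\in\exp Y$ we have $\Phi(F)=\nabla\,\cl{\{q^{-1}(s):s\in F\}}$ and
\[
\La(F)=\Bigl\{\nabla\cZ:\cZ\in\exp\Ga(q),\ q\Bigl(\bigcup\cZ\Bigr)=F\Bigr\}.
\]
\end{proposition}
\begin{proof}
A closed set that meets all fibres over $F$ also meets their limits, which proves the first formula. So the compact set $\nabla(\exp\Ga(q))$ contains $\Ga(\hat q)$. Finite sets of fibres of $q$ are dense in $\exp\Ga(q)$, and $\nabla$ sends them to fibres of $\hat q$. Hence $\nabla(\exp\Ga(q))=\Ga(\hat q)$ by Proposition \ref{p:nabla}. Finally, $\nabla\cZ$ lies in the fibre of $\hat q$ that contains $\bigcup\cZ$.
\end{proof}

To bound the weight we shall need two quotients at once. A \emph{triple} on $X$ consists of maps $q_0,q_1,q_2$ from $X$ onto compacta such that each fibre of $q_1$, and each fibre of $q_2$, lies in a fibre of $q_0$. Given a triple, we put
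\[
q=q_1\triangle q_2,\qquad e=\hat q_1\triangle\hat q_2.
\]
If $q_0=q_1=q_2$, then $e$ has the same fibres as $\hat q$, so the next proposition also applies to a single quotient.

\begin{proposition}\label{p:triple}
Let $q_0,q_1,q_2$ be a triple on $X$.
\begin{enumerate}
\item Every member of $\Ga(e)$ has the form $\nabla\cZ$ with $\cZ\in\exp\exp X$.
\item If $A$ is finite and $q_0$ is injective on $A$, then $[A]_e=[A]_{\hat q}=\nabla\{[a]_q:a\in A\}$.
\item If $A_1,A_2\in\exp X$ and $q_0(A_1)\cap q_0(A_2)=\es$, then the union map splits $\spec(A_1\cup A_2,e)$ into $\spec(A_1,e)$ and $\spec(A_2,e)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $A\in\exp X$ put $C=q_1^{-1}(q_1(A))\cap q_2^{-1}(q_2(A))$. Let $\cZ$ be the closure of the family of all sets $C\cap[a]_{q_j}$, where $a\in A$ and $j\in\{1,2\}$. Then $\bigcup\cZ=C$ and $[A]_e=\nabla\cZ$. It remains to note that the range of $\nabla$ is closed.

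(2) Let $e(B)=e(A)$ and $b\in B$. There are $a,a'\in A$ with $q_1(b)=q_1(a)$ and $q_2(b)=q_2(a')$. Then $q_0(a)=q_0(a')$, so $a=a'$ and $q(b)=q(a)$. Every $a\in A$ arises in this way, because $q_1(B)=q_1(A)$. Hence $q(B)=q(A)$. The converse inclusion and the second equality are clear.

(3) Choose disjoint open sets $W_j\supset q_0(A_j)$, and let $\cW_j=\{A\in\exp X:q_0(A)\subset W_j\}$. Each $\cW_j$ is open and is a union of fibres of $e$. The union map is a homeomorphism of $\cW_1\times\cW_2$ onto an open subset of $\exp X$, and it carries products of fibres of $e$ onto fibres of $e$. A spectrum depends only on the fibres that lie in a given neighbourhood of its greatest member. A net of products of compact sets converges exactly when both nets of factors converge, and its limit is then the product of the two limits. The assertion follows.
\end{proof}

\section{Spectra at one-point sets}\label{sec:single}

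Let $K$ be a compactum. For $Z\in\exp K$ put
\[
E_Z=\nabla\{Z\}=\exp Z,\qquad D_Z=\nabla\{Z,K\}=\{A\in\exp K:A\cap Z\neq\es\}.
\]
Each of the inclusions $E_Z\subset D_{Z'}$ and $D_Z\subset D_{Z'}$ is equivalent to $Z\subset Z'$, and $D_Z=\exp K$ only for $Z=K$. For $\cZ\in\exp\exp K$ we have $\nabla\cZ\subset D_{Z'}$ whenever $Z'\in\cZ$. Also, $E_Z\subset\nabla\cZ$ if and only if all members of $\cZ$ contain $Z$.

\begin{proposition}\label{p:irr}
If $D_Z=\nabla\cZ_1\cap\nabla\cZ_2$ with $\cZ_1,\cZ_2\in\exp\exp K$, then $D_Z=\nabla\cZ_1$ or $D_Z=\nabla\cZ_2$.
\end{proposition}
\begin{proof}
Both sets $\nabla\cZ_j$ have $K$ as a member, so they are closed under taking supersets in $\exp K$. If there were $A_j\in\nabla\cZ_j\setminus D_Z$ for $j=1,2$, then $A_1\cup A_2$ would belong to $\nabla\cZ_1\cap\nabla\cZ_2$ and miss $Z$.
\end{proof}

\begin{proposition}\label{p:split}
Let $\cS$ be a nonempty closed subset of $\exp K$. Let $\La$ be a family of sets of the form $\nabla\cZ$, $\cZ\in\exp\exp K$, such that $\exp K\in\La$ and
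\begin{itemize}
\item[(a)] $E_Z,D_Z\in\La$ for every $Z\in\cS$;
\item[(b)] every member of $\La$ contains a member of $\La$ of the form $\nabla\cZ$ with $\cZ\in\exp\cS$.
\end{itemize}
Suppose that $\La$ splits into $\La_1$ and $\La_2$. Then
\begin{enumerate}
\item one of the families $\La_1,\La_2$ has a least member;
\item if every member of $\La$ has the form $\nabla\cZ$ with $\cZ\in\exp\cS$, then one of the families $\La_1,\La_2$ is trivial.
\end{enumerate}
\end{proposition}
\begin{proof}
Identify $\exp K$ with $Q_1\times Q_2$ by means of the splitting. Say that $Z\in\cS$ has \emph{type 1} if $D_Z$ has the form $M\times Q_2$, and \emph{type 2} if $D_Z$ has the form $Q_1\times N$. By (a) we can always write
\[
D_Z=M\times N=(M\times Q_2)\cap(Q_1\times N),
\]
and the last two sets belong to $\La$. By Proposition \ref{p:irr}, every $Z\in\cS$ has a type. A set $Z\neq K$ has only one type, while $K$, if it belongs to $\cS$, has both. If $Z\subset Z'\neq K$ are members of $\cS$, then $D_Z\subset D_{Z'}\neq\exp K$, so they have the same type.

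If $Z$ is minimal in $\cS$, then $E_Z$ is minimal in $\La$. Indeed, by (b) a member of $\La$ below $E_Z$ contains some $\nabla\cZ$ with $\cZ\subset\cS$. Then $\bigcup\cZ\subset Z$, so $\cZ=\{Z\}$. Note also that $M\times N$ is minimal in $\La$ exactly when $M$ and $N$ are minimal in $\La_1$ and $\La_2$.

We claim that all members of $\cS$ share a type. Otherwise there are $Z_1,Z_2\in\cS\setminus\{K\}$ of types 1 and 2, respectively, and we may take them minimal. Write $E_{Z_j}=M_j\times N_j$. The set $M_2\times N_1$ is minimal in $\La$, so by (b) it equals $\nabla\cZ$ for some $\cZ\in\exp\cS$. Let $Z\in\cZ$; then $M_2\times N_1\subset D_Z$. If $Z$ has type 1, it follows that $E_{Z_2}\subset D_Z$. Thus $Z_2\subset Z$, and comparison of types gives $Z=K$. If $Z$ has type 2, we obtain $Z_1\subset Z$, and again $Z=K$. Hence $M_2\times N_1=\exp K$. This set is not minimal in $\La$, since it properly contains $D_{Z_1}$. The contradiction proves the claim. By symmetry, assume that all members of $\cS$ have type 1.

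For (1), take a minimal $Z\in\cS$ and write $E_Z=M\times N$. Let $N'\in\La_2$. By (b) and the minimality of $M$, there are $N''\subset N'$ and $\cZ\in\exp\cS$ with $M\times N''=\nabla\cZ$. For each $Z'\in\cZ$ we have $M\times N''\subset D_{Z'}$. Since $Z'$ has type 1, this gives $E_Z\subset D_{Z'}$, that is, $Z\subset Z'$. Hence $E_Z\subset\nabla\cZ$ and $N\subset N''\subset N'$. So $N$ is the least member of $\La_2$.

For (2), let $N\in\La_2$ and write $Q_1\times N=\nabla\cZ$ with $\cZ\in\exp\cS$. Each $Z\in\cZ$ has type 1 and satisfies $Q_1\times N\subset D_Z$, so $Z=K$. Therefore $N=Q_2$.
\end{proof}

\begin{cor}\label{c:single}
Let $q:X\to Y$ be a surjection of compacta and $t\in Y$. If $\La(\{t\})$ splits into two families, then one of them is trivial.
\end{cor}
\begin{proof}
Put $K=q^{-1}(t)$ and $\cS=\Ga(q)\cap\exp K$. Then $K\in\cS$, and $\La(\{t\})=\nabla(\exp\cS)$ by Proposition \ref{p:form}. Apply Proposition \ref{p:split}(2).
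\end{proof}

\begin{cor}\label{c:double}
Let $q_0,q_1,q_2$ be a triple on $X$ such that the fibres of $q_0$ are nowhere dense, and let $x\in X$. If $\spec(\{x\},e)$ splits into two families, then one of them has a least member.
\end{cor}
\begin{proof}
Put $K=[x]_q$ and $\La=\spec(\{x\},e)$. The greatest member of $\La$ is $\exp K$. By Proposition \ref{p:triple}(1), the members of $\La$ have the form $\nabla\cZ$ with $\cZ\in\exp\exp K$. Let
\[
\mathcal T=\cl{\{[a]_q:q_0(a)\neq q_0(x)\}},\qquad\cS=\mathcal T\cap\exp K.
\]
If $q_0(a)\neq q_0(x)$, then $\nabla\{[a]_q\}$ and $\nabla\{[a]_q,K\}$ are fibres of $e$ by Proposition \ref{p:triple}(2). Passing to limits gives condition (a) of Proposition \ref{p:split}.

The finite sets that miss $[x]_{q_0}$ and on which $q_0$ is injective are dense in $\exp X$. Their $e$-fibres belong to the compact set $\nabla(\exp\mathcal T)$. By Proposition \ref{p:basic}(4), each $L\in\La$ contains a member of $\Ga(e)$ of the form $\nabla\cZ$ with $\cZ\subset\mathcal T$. Since $\bigcup\cZ\in L\subset\exp K$, we have $\cZ\subset\cS$. Thus $\cS\neq\es$ and (b) holds. Apply Proposition \ref{p:split}(1).
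\end{proof}

The next statement describes a feature of spectra at larger sets. It will let us recognize one-point sets.

\begin{proposition}\label{p:large}
Let $q:X\to Y$ be a surjection of compacta, let $F\in\exp Y$ have at least two points, and let $E,D\in\La(F)$. Assume that
\begin{itemize}
\item[(a)] some $A_0\in\Phi(F)$ is disjoint from all members of $E$;
\item[(b)] $D$ is not the intersection of two strictly larger members of $\La(F)$.
\end{itemize}
Then there is $H\in\La(F)$ with $E\subset H\neq\Phi(F)$ such that $\Phi(F)$ is the only member of $\La(F)$ containing $D\cup H$.
\end{proposition}
\begin{proof}
We use Proposition \ref{p:form} throughout, and recall that each member of $\Ga(q)$ lies over a single point of $Y$. Choose distinct $s_1,s_2\in F$ and open neighbourhoods $O_1,O_2$ of these points with disjoint closures. Write $D=\nabla\cZ$ with $\cZ\subset\Ga(q)$, and put $C=\bigcup\cZ$. For $j=1,2$ let
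\[
\cZ_j=\{Z\in\cZ:q(Z)\cap O_j=\es\}\cup\cl{\{q^{-1}(s):s\in F\cap O_j\}}.
\]
Then $\nabla\cZ_j\in\La(F)$. We have $C\subset\bigcup\cZ_j$, and each member of $D$ meets all fibres over $F$ and their limits. So $D\subset\nabla\cZ_j$.

Conversely, let $A\in\nabla\cZ_1\cap\nabla\cZ_2$. Every $s\in F$ lies outside $\cl{O_j}$ for some $j$, and for this $j$ the families $\cZ_j$ and $\cZ$ have the same members over $s$. Hence $A\subset C$ and $A$ meets all members of $\cZ$. Thus $D=\nabla\cZ_1\cap\nabla\cZ_2$. By (b) and symmetry we may assume that $D=\nabla\cZ_1$.

Write $E=\nabla\cZ'$ with $\cZ'\subset\Ga(q)$, pick $Z\in\cZ'$ over $s_1$, and put
\[
H=\{A\in\Phi(F):A\cap Z\neq\es\}=\nabla\bigl(\{Z\}\cup\cl{\{q^{-1}(s):s\in F\}}\bigr).
\]
Then $H\in\La(F)$ and $E\subset H$. Since $Z\subset\bigcup\cZ'\in E$, condition (a) gives $A_0\notin H$.

Suppose that $L\in\La(F)$ contains $D\cup H$, and let $A\in\Phi(F)$. The conditions defining $L$ concern one fibre of $q$ at a time. To prove that $A\in L$, it is therefore enough to find, for each $s\in F$, a member of $L$ that has the same trace on $q^{-1}(s)$ as $A$. For $s\neq s_1$ take $A\cup Z\in H$. For $s=s_1$ take
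\[
\cl{A\cap q^{-1}(O_1)}\cup\bigl(C\setminus q^{-1}(O_1)\bigr).
\]
This set is contained in $\bigcup\cZ_1$ and meets every member of $\cZ_1$, so it belongs to $D$. Hence $L=\Phi(F)$.
\end{proof}

\section{Invariant quotients of hyperspaces}\label{sec:open}

Let $q:X\to Y$ be a surjection of compacta. A homeomorphism of $\exp X$ that permutes the fibres of $\hat q$ induces a homeomorphism of $\exp Y$. We denote both by the same letter.

\begin{theorem}\label{t:open}
Let $q:X\to Y$ be a surjection of compacta, and let $G$ be a group of homeomorphisms of $\exp X$ that permute the fibres of $\hat q$. If $G$ acts minimally on $\exp Y$, then
\begin{enumerate}
\item $q$ is open;
\item either $q$ is a homeomorphism or every fibre of $q$ has at least two points.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $q$ is not open. Then $|Y|\geq2$, and there are a fibre $K=q^{-1}(t)$ and a set $Z\in\Ga(q)$ with $Z\subsetneq K$. The spectrum $\La(\{t\})$ contains $E_Z$ and $D_Z$, so it is nontrivial.

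Fix disjoint nonempty open sets $W_1,W_2\subset Y$. By minimality, there is $g\in G$ such that $g(\{t\})=F_1\cup F_2$ with $F_j\in\langle W_j\rangle$. Define $u(A_1,A_2)=g^{-1}(A_1\cup A_2)$ for $A_1,A_2\in\exp X$. By Propositions \ref{p:basic}(3) and \ref{p:triple}(3), $u$ splits $\La(\{t\})$ into $\La(F_1)$ and $\La(F_2)$. By Corollary \ref{c:single} and symmetry, we may assume that $\La(F_2)$ is trivial. Then $\La(F_1)$ is not.

We now vary the second factor. For $F\in\langle W_2\rangle$ put $F^*=g^{-1}(F_1\cup F)$. As before, $u$ splits $\La(F^*)$ into $\La(F_1)$ and $\La(F)$. For $M\in\La(F_1)$ write
\[
M_F=u(M\times\Phi(F))\in\La(F^*).
\]
The correspondence $M\mapsto M_F$ preserves and reflects inclusions and intersections, and every member of $\La(F^*)$ that contains some $M_F$ is itself of this form. For $F=F_2$ the correspondence is onto $\La(\{t\})$. So there are $E,D\in\La(F_1)$ with $E_{F_2}=E_Z$ and $D_{F_2}=D_Z$.

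Choose an open set $V\subset X$ that meets $K$ and satisfies $\cl V\cap Z=\es$. The following two conditions hold for $F=F_2$:
\begin{itemize}
\item[(i)] all members of $E_F$ miss $\cl V$;
\item[(ii)] some member of $\Phi(F^*)=u(\Phi(F_1)\times\Phi(F))$ is contained in $V$.
\end{itemize}
Both are open conditions on $\Phi(F)$, and $\Phi$ is continuous at $F_2$ by Proposition \ref{p:basic}(2). Hence they hold for all $F$ near $F_2$. By minimality, we can choose such an $F\in\langle W_2\rangle$ in the orbit of $\{t\}$. Then $\La(F)$ is nontrivial, so $\La(F^*)$ splits into two nontrivial families. By Corollary \ref{c:single}, $F^*$ has at least two points.

Apply Proposition \ref{p:large} to $F^*$, $E_F$ and $D_F$. Its hypothesis (a) follows from (i) and (ii). Its hypothesis (b) holds for $D_Z$ by Proposition \ref{p:irr}, hence for $D$ in $\La(F_1)$, and hence for $D_F$. The resulting set contains $E_F$, so it has the form $H_F$. Thus we obtain $H\in\La(F_1)$ with $E\subset H\neq\Phi(F_1)$ such that $\Phi(F_1)$ is the only member of $\La(F_1)$ containing $D\cup H$.

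Transfer this back to $\La(\{t\})$. Write $H_{F_2}=\nabla\cZ$ with $\cZ\subset\Ga(q)\cap\exp K$. Since $E_Z\subset\nabla\cZ\neq\exp K$, some $Z'\in\cZ$ satisfies $Z\subset Z'\neq K$. Then $D_{Z'}$ is a member of $\La(\{t\})$, different from $\exp K$, that contains both $D_Z$ and $H_{F_2}$. This contradicts the choice of $H$.

(2) By (1), $\Ga(q)$ consists of the fibres of $q$. By Proposition \ref{p:form}, all spectra $\La(F)$ are trivial, so $\Phi$ is continuous. The set $\{F\in\exp Y:|\Phi(F)|=1\}$ is therefore closed, and it is $G$-invariant. If some fibre of $q$ is a single point, this set is nonempty and so equals $\exp Y$. In that case $q$ is injective.
\end{proof}

For $\cA\subset C(X)$ let $q_\cA:X\to X_\cA$ be the diagonal product of $\cA$, regarded as a map onto its image. Let $G$ be a group of homeomorphisms of $\exp X$. We call the pair $(\cA,G)$ \emph{admissible} if $q_\cA$ and $G$ satisfy the hypotheses of Theorem \ref{t:open}. Pairs are ordered by inclusion in both coordinates, and the \emph{size} of a pair is $|\cA|+|G|$.

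\begin{proposition}\label{p:adm}
Let $X$ be a compactum such that the group of all homeomorphisms of $\exp X$ acts minimally, and let $\tau$ be an infinite cardinal.
\begin{enumerate}
\item The union of a nonempty chain of admissible pairs is admissible.
\item Every pair of size at most $\tau$ is contained in an admissible pair of size at most $\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\cA$ is the union of a chain of sets $\cA_i$, then $\exp X_\cA$ is the inverse limit of the spaces $\exp X_{\cA_i}$. So two closed sets have the same image under $q_\cA$ exactly when they have the same image under each $q_{\cA_i}$. Also, preimages of open subsets of the spaces $\exp X_{\cA_i}$ form a base of $\exp X_\cA$. This proves (1).

For (2), note that the functions $A\mapsto\max\varphi(A)$, $\varphi\in C(X)$, separate the points of $\exp X$. By the Stone--Weierstrass theorem, every $\psi\in C(\exp X)$ is constant on the fibres of $\hat q_\cB$ for some countable $\cB\subset C(X)$.

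Starting with the given pair, we build an increasing sequence of pairs $(\cA_n,G_n)$ of size at most $\tau$. Write $p_n=\hat q_{\cA_n}$. The space $\exp X_{\cA_n}$ has weight at most $\tau$, so its points are separated by at most $\tau$ real-valued maps. Compose these with the maps $p_n\circ g$, $g\in G_n$, and apply the preceding remark. We get $\cA_{n+1}\supset\cA_n$ such that
\[
p_{n+1}(A)=p_{n+1}(B)\ \Rightarrow\ p_n(g(A))=p_n(g(B))\quad\text{for all }g\in G_n.
\]
Next fix a base of $\exp X_{\cA_n}$ of size at most $\tau$. For each nonempty member $\mathcal U$ of it, minimality and compactness give finitely many homeomorphisms $g$ such that the sets $g^{-1}(p_n^{-1}(\mathcal U))$ cover $\exp X$. Let $G_{n+1}$ be generated by $G_n$ and all these homeomorphisms. By the first paragraph of the proof, the union of the sequence is admissible.
\end{proof}

\begin{theorem}\label{t:fc}
Let $X$ be a compactum with a point of countable character. If $\exp X$ is homogeneous, or if merely the group of all its homeomorphisms acts minimally, then $X$ is metrizable.
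\end{theorem}
\begin{proof}
Take $\varphi\in C(X)$ that vanishes at exactly one point. By Proposition \ref{p:adm}, there is a countable admissible pair $(\cA,G)$ with $\varphi\in\cA$. The map $q_\cA$ has a one-point fibre. By Theorem \ref{t:open}(2), it is a homeomorphism of $X$ onto the metrizable space $X_\cA$.
\end{proof}

\begin{cor}\label{c:arrow}
The hyperspace of the double arrow is not homogeneous.
\end{cor}

\section{Compacta with homogeneous hyperspaces}\label{sec:weight}

\begin{theorem}\label{t:main}
Let $X$ be a compactum such that $\exp X$ is homogeneous. Then
\begin{enumerate}
\item $w(X)\leq\om_1$;
\item $X$ is a Dugundji space;
\item if $X$ is not metrizable, then every point of $X$ has character $\om_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $w(X)>\om_1$. By Theorem \ref{t:open}, if $(\cA,G)$ is an admissible pair of size at most $\om_1$, then $q_\cA$ is open and has no one-point fibres.

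Fix distinct $x,x'\in X$ and three homeomorphisms of $\exp X$ that send $\{x\}$ to $\{x'\}$, to $\{x,x'\}$ and to $X$, respectively. Take a countable admissible pair $(\cA_0,G_0)$ such that $G_0$ contains these homeomorphisms, $\cA_0$ separates $x$ from $x'$, and $X_{\cA_0}$ is infinite. Put $q_0=q_{\cA_0}$. An infinite compactum with a minimal action has no isolated points. So $\exp X_{\cA_0}$ and $X_{\cA_0}$ have none, and the fibres of the open map $q_0$ are nowhere dense.

\emph{Choice of $q_1$ and $q_2$.} By Proposition \ref{p:adm}, we can build an increasing $\om_1$-chain of countable admissible pairs above $(\cA_0,G_0)$ along which the fibre of $x$ strictly decreases at every successor step. Let $(\cA_1,G_1)$ be its union, and put $q_1=q_{\cA_1}$. The fibre $[x]_{q_1}$ is the intersection of a decreasing $\om_1$-sequence of compact sets that does not stabilize, so it is not a $G_\delta$-set. Hence $q_1(x)$ has uncountable character in $X_{\cA_1}$.

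Pick $x_1\in[x]_{q_1}\setminus\{x\}$. Take a countable admissible pair $(\cA_2,G_2)$ above $(\cA_0,G_0)$ such that $q_2=q_{\cA_2}$ separates $x_1$ from $x$. The set $[x]_{q_2}$ has a countable base of open neighbourhoods. If it were contained in $[x]_{q_1}$, the images of these neighbourhoods under the open map $q_1$ would form a countable base at $q_1(x)$. So there is $x_2\in[x]_{q_2}$ with $q_1(x_2)\neq q_1(x)$.

The maps $q_0,q_1,q_2$ form a triple. Define $q$ and $e$ as in Section \ref{sec:sp}. Every element of $G_0$ permutes the fibres of $\hat q_1$ and of $\hat q_2$, and hence those of $e$.

\emph{The spectrum of $e$ at $X$.} Choose open sets $U_1\ni q_1(x)$ and $U_2\ni q_2(x)$ with $q_1(x_2)\notin\cl{U_1}$ and $q_2(x_1)\notin\cl{U_2}$. The sets
\[
V_1=U_1\cap q_1\bigl(X\setminus q_2^{-1}(\cl{U_2})\bigr),\qquad
V_2=U_2\cap q_2\bigl(X\setminus q_1^{-1}(\cl{U_1})\bigr)
\]
are open neighbourhoods of $q_1(x)$ and $q_2(x)$. Put
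\[
B=X\setminus\bigl(q_1^{-1}(V_1)\cap q_2^{-1}(V_2)\bigr).
\]
A fibre of $q_1$ over a point outside $V_1$ lies in $B$. A fibre over a point of $V_1$ has a point outside $q_2^{-1}(\cl{U_2})$, and this point belongs to $B$. Thus $q_1(B)=q_1(X)$, and likewise $q_2(B)=q_2(X)$. On the other hand, $q(x)\notin q(B)$. So $[B]_{\hat q}$ and $[X]_{\hat q}$ are disjoint subsets of $[X]_e$.

The finite sets on which $q_0$ is injective are dense in $\exp X$. Their $\hat q$-fibres are $e$-fibres by Proposition \ref{p:triple}(2). By Proposition \ref{p:basic}(4) applied to $\hat q$, every fibre of $\hat q$ contains a member of $\Ga(e)$. Hence $\spec(X,e)$ has two disjoint members, and so it has no least member.

\emph{The spectrum of $e$ at $\{x\}$.} The points $X$, $\{x\}$, $\{x'\}$ and $\{x,x'\}$ of $\exp X$ lie in one orbit of $G_0$. By Proposition \ref{p:basic}(3), neither $\spec(\{x\},e)$ nor $\spec(\{x'\},e)$ has a least member. By Proposition \ref{p:triple}(3), $\spec(\{x,x'\},e)$ splits into these two families, and therefore so does $\spec(\{x\},e)$. This contradicts Corollary \ref{c:double}.

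(2) By (1) and Proposition \ref{p:adm}, there is an increasing chain $(\cA_\alpha,G_\alpha)$, $\alpha<\om_1$, of countable admissible pairs that is continuous at limit ordinals and whose functions together separate the points of $X$. Then $X$ is the limit of the continuous inverse sequence of metrizable compacta $X_{\cA_\alpha}$. The maps $q_{\cA_\alpha}$ are open by Theorem \ref{t:open}, so the bonding maps are open. Apply (D1).

Item (3) follows from (1) and Theorem \ref{t:fc}.
\end{proof}

If $x$ is isolated in $X$, then $\{x\}$ is isolated in $\exp X$. So an infinite compactum with homogeneous hyperspace has no isolated points.

\begin{theorem}\label{t:zd}
Let $X$ be a zero-dimensional compactum. Then $\exp X$ is homogeneous if and only if $X$ is finite or homeomorphic to $\two^\om$ or $\two^{\om_1}$.
\end{theorem}
\begin{proof}
Suppose that $X$ is infinite and $\exp X$ is homogeneous. If $X$ is metrizable, then it is a Cantor set, since it has no isolated points. Otherwise $X$ is homeomorphic to $\two^{\om_1}$ by Theorem \ref{t:main} and (D2).

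Conversely, the hyperspace of a finite space is discrete, the hyperspace of a Cantor set is a Cantor set, and $\exp\two^{\om_1}$ is homeomorphic to $\two^{\om_1}$ \cite{Sirota}.
\end{proof}

For monotonically normal spaces, the WOB-point argument of \cite{LR} supplies a point of countable character.

\begin{theorem}\label{t:lots}
Let $X$ be a compactum.
\begin{enumerate}
\item If $X$ is monotonically normal and $\exp X$ is homogeneous, then $X$ is metrizable.
\item If $X$ is a LOTS, then $\exp X$ is homogeneous if and only if $X$ is finite, a Cantor set, or a finite sum of arcs.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Every monotonically normal compactum has a WOB-point $x$ \cite[Theorem 2.5]{WZ}. The sets $\langle U\rangle$, where $U$ runs over a base at $x$, form a base at $\{x\}$. If $x$ had uncountable character, every countable intersection of neighbourhoods of $\{x\}$ would again be a neighbourhood. By homogeneity, all $G_\delta$-sets of $\exp X$ would be open. A compactum with this property is finite, which is a contradiction. Now apply Theorem \ref{t:fc}.

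(2) Suppose that $X$ is infinite and $\exp X$ is homogeneous. A LOTS is monotonically normal, so $X$ is metrizable by (1) and embeds in the real line. If $X$ is zero-dimensional, it is a Cantor set. Otherwise $X$ contains an arc $J$ with nonempty interior, and $\exp J$ is a connected subset of $\exp X$ with nonempty interior. By homogeneity, each $\{x\}$ has a connected neighbourhood in $\exp X$. The union of the members of this neighbourhood is a connected neighbourhood of $x$. So $X$ has finitely many components, and each of them is an arc because there are no isolated points.

Conversely, the hyperspace of an arc is the Hilbert cube \cite{SW}. Hence the hyperspace of a sum of $n$ arcs is a sum of $2^n-1$ Hilbert cubes, and it is homogeneous \cite{Keller}. The other two cases are covered by Theorem \ref{t:zd}.
\end{proof}

\section{Examples and questions}\label{sec:qe}

The first example shows the spectra in the case that motivated this paper.

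\begin{example}\label{e:arrow}
Let $q:\DA\to[0,1]$ be the projection, let $0<t<1$, and put $t^-=(t,0)$, $t^+=(t,1)$ and $K=\{t^-,t^+\}$. Fibres that approach $K$ from the left converge to $\{t^-\}$, and those that approach it from the right converge to $\{t^+\}$. Thus
\[
\spec(t^-,q)=\{\{t^-\},\{t^+\},K\}.
\]
The fibre $\Phi(\{t\})=\exp K$ has three points. By Proposition \ref{p:form}, $\La(\{t\})$ has six members: the three one-point subsets of $\exp K$, the sets $D_{\{t^-\}}$ and $D_{\{t^+\}}$, and $\exp K$. Here Corollary \ref{c:single} reduces to the fact that $3$ is prime.
\end{example}

In Theorems \ref{t:fc} and \ref{t:main}, homogeneity of $\exp X$ cannot be weakened to homogeneity of some power of $\exp X$.

\begin{example}\label{e:power}
The space $(\exp\DA)^\om$ is homogeneous.
\end{example}
\begin{proof}
Each closed subset of $\DA$ is separable and has a countable base of neighbourhoods. As $\DA$ is first countable, so is $\exp\DA$. The space $\exp\DA$ is also zero-dimensional. By a theorem of Dow and Pearl \cite{DP}, the countable power of a zero-dimensional first countable space is homogeneous.
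\end{proof}

Outside the zero-dimensional case, the conditions of Theorem \ref{t:main} are not sufficient.

\begin{example}\label{e:sum}
The sum $X$ of $\two^{\om_1}$ and $[0,1]^{\om_1}$ is a Dugundji space of weight $\om_1$ in which every point has character $\om_1$. Some points of $\exp X$ have a connected neighbourhood and others do not, so $\exp X$ is not homogeneous.
\end{example}

\begin{question}
Which Dugundji spaces of weight $\om_1$ have a homogeneous hyperspace? If $X$ is a nonmetrizable continuum and $\exp X$ is homogeneous, must $\exp X$ be homeomorphic to $[0,1]^{\om_1}$?
\end{question}

\begin{question}
Let $X$ be a compactum such that some power of $\exp X$ is homogeneous. Is it true that $w(X)\leq2^\om$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Arh87} A.V. Arhangel'skii, Topological homogeneity. Topological groups and their continuous images, Russian Math. Surveys 42 (2) (1987) 83--131.

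\bibitem{AvM} A.V. Arhangel'skii, J. van Mill, Topological homogeneity, in: Recent Progress in General Topology III, Atlantis Press, 2014, pp. 1--68.

\bibitem{AK} A. Avil\'es, O.F.K. Kalenda, Fiber orders and compact spaces of uncountable weight, Fund. Math. 204 (2009).

\bibitem{Barria} S. Barr\'ia, Hyperspaces of the double arrow, arXiv preprint.

\bibitem{BMR} S. Barr\'ia, C. Mart\'inez-Ranero, Autohomeomorphisms of the finite powers of the double arrow, arXiv preprint.

\bibitem{CS} D.W. Curtis, R.M. Schori, Hyperspaces of Peano continua are Hilbert cubes, Fund. Math. 101 (1978) 19--38.

\bibitem{DP} A. Dow, E. Pearl, Homogeneity in powers of zero-dimensional first-countable spaces, Proc. Amer. Math. Soc. 125 (1997) 2503--2510.

\bibitem{Haydon} R. Haydon, On a problem of Pe{\l}czy\'nski: Milutin spaces, Dugundji spaces and AE(0-dim), Studia Math. 52 (1974) 23--31.

\bibitem{Keller} O.H. Keller, Die Homoiomorphie der kompakten konvexen Mengen im Hilbertschen Raum, Math. Ann. 105 (1931) 748--758.

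\bibitem{LR} A. Lipin, E. Reznichenko, Homogeneous linearly ordered spaces, arXiv:2609.15499 (2026).

\bibitem{SW} R.M. Schori, J.E. West, The hyperspace of the closed unit interval is a Hilbert cube, Trans. Amer. Math. Soc. 213 (1975) 217--235.

\bibitem{Shapiro} L.B. Shapiro, The space of closed subsets of $D^{\aleph_2}$ is not a dyadic bicompact, Soviet Math. Dokl. 17 (1976) 937--941.

\bibitem{Shchepin76} E.V. Shchepin, Topology of limit spaces of uncountable inverse spectra, Russian Math. Surveys 31 (5) (1976) 155--191.

\bibitem{Shchepin81} E.V. Shchepin, Functors and uncountable powers of compacta, Russian Math. Surveys 36 (3) (1981) 1--71.

\bibitem{Sirota} S. Sirota, Spectral representation of spaces of closed subsets of bicompacta, Soviet Math. Dokl. 9 (1968) 997--1000.

\bibitem{WZ} S.W. Williams, H. Zhou, Order-like structure of monotonically normal spaces, Comment. Math. Univ. Carolin. 39 (1998) 207--217.

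\end{thebibliography}

\end{document}
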